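\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the Hou--Wang bound\\ on the independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Wang recently proved that every graph on $n\ge1$ vertices satisfies
$\alpha\ge n/\max\{\omega,\,5(\Delta+1)/6\}$, which settles a conjecture of
Brandt. We give a short proof from first principles. One extremal choice
replaces both the independent transversal lemmas and the iterative
construction of the original proof.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $n$, $\alpha$, $\omega$ and $\Delta$ for
the order, independence number, clique number and maximum degree of a graph
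$G$ with vertex set $V$. The closed neighbourhood of a vertex $x$ is $N[x]$,
and $\one_X$ is the indicator function of a set $X$.

\begin{theorem}[Hou and Wang \cite{HW}]
Let $s>0$ be real. If $\omega\le 5s$ and $|N[x]|\le 6s$ for every vertex $x$,
then $n\le 5s\alpha$.
\end{theorem}

For a nonempty graph we may take $5s=\max\{\omega,\,5(\Delta+1)/6\}$. If
$\omega<a$ and $\Delta<6a/5-1$, then $5s<a$, and so $\alpha>n/a$. This is the
form stated in \cite[Theorem~4]{HW}. Complete graphs and the $5$-cycle show
that the bound is sharp. Applied to the complement with $a=n/(r-1)$, it proves
Brandt's conjecture \cite{Brandt}: for $r\ge3$, every $K_r$-free graph with
minimum degree greater than $\frac{5r-11}{5r-5}n$ has an independent set of
size at least $n/(r-1)$.

\paragraph{Previous work.}
Fajtlowicz \cite{Faj} proved that $2n\le(\omega+\Delta+1)\alpha$, which gives
the theorem with $5.5s$ in place of $5s$ in the conclusion. Cranston and Rabern
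\cite{CR} proved the theorem for vertex-transitive graphs. Brandt's conjecture
was known for $r\le6$, through work of Andr\'asfai, Erd\H{o}s and S\'os, of
Brandt, and of Lyle; see \cite{HW} for this history and \cite{Lyle} for an
earlier bound for general $r$.

To our knowledge, the only previous proof of the full theorem is the one in
\cite{HW}. It imports an augmentation lemma from a proof of King \cite{King}.
It combines this with a bound on the ``edge redundancy'' of all independent
sets to obtain two lemmas on independent transversals of large cliques. It then
shows that maximal large cliques are disjoint, and applies the two lemmas in an
$\alpha$-round construction of cliques and subcliques.

\paragraph{What is new.}
Our contribution is a simpler proof. It uses no independent transversals, no
redundancy bound, no disjointness of cliques and no iterative construction, and
it quotes no result. The new step is to choose a largest set $J$ that is an
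inclusion-minimal intersection of a maximum independent set with some set of at
most $4s|J|$ vertices. After this choice, we need only exchanges of one or two
vertices and one double count.

Several ingredients are borrowed. The opening reduction is the two-vertex case
of \cite[Claim~1]{HW}, and the separate treatment of cliques with more than
$4s$ vertices also follows \cite{HW}. The final count refines Fajtlowicz's. The
choice of $J$ was suggested by the minimisation in Haxell's augmenting argument
\cite{Hax}.

\section{The proof}

We use induction on $n$, the case $n=0$ being trivial. Suppose that two
distinct nonadjacent vertices $x,y$ have at least $2s$ common neighbours.
Deleting $N[x]\cup N[y]$ removes at most $10s$ vertices and lowers $\alpha$ by
at least $2$, so we are done by induction. Assume therefore that there is no
such pair. A vertex outside a maximal clique has a non-neighbour in that
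clique, so
\begin{equation}\label{eq:out}
\text{a vertex outside a maximal clique $C$ has fewer than $2s$ neighbours in $C$.}
\end{equation}

\subsection*{The extremal choice}

A \emph{trace} on a set $W\subseteq V$ is a set $I\cap W$, where $I$ is a
maximum independent set of $G$. It is \emph{minimal} if no proper subset of it
is a trace on $W$.
\begin{quote}
\emph{Choose a set $W$ and a minimal trace $J$ on $W$ such that
$|W|\le 4s|J|$ and, subject to this, $|J|$ is as large as possible.}
\end{quote}
Such a choice exists because $W=J=\varnothing$ qualifies. Put
\[
m(x)=|N[x]\cap J|+\one_W(x),\qquad
A=\{x:m(x)=0\},\qquad B=\{x:m(x)\le1\},
\]
and let $\cT$ be the family of maximum independent sets of $G[A]$. The set $A$
consists of the vertices outside $W$ with no neighbour in $J$. Hence the
maximum independent sets of $G$ with trace $J$ on $W$ are exactly the sets
$J\cup T$ with $T\in\cT$.

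\begin{claim}\label{meet}
If $T\in\cT$ and $x\in B$, then $T$ meets $N[x]$.
\end{claim}

\begin{proof}
Suppose not. We have $x\notin J$, since $m=2$ on $J$. As $x$ cannot be added to
the maximum independent set $J\cup T$, it has a neighbour $u\in J$. Since
$m(x)\le1$, this neighbour is unique and $x\notin W$. Replacing $u$ by $x$ in
$J\cup T$ gives the smaller trace $J\setminus\{u\}$ on $W$, a contradiction.
\end{proof}

\begin{claim}\label{avoid}
Let $T\in\cT$, let $r$ be a positive integer, and let $U\subseteq V$ satisfy
$|U|\le4sr$. Then some $T'\in\cT$ has $T'\cap U\subseteq T$ and $|T'\cap U|<r$.
\end{claim}

\begin{proof}
The trace of $J\cup T$ on $W\cup U$ contains a minimal trace
$J'=I\cap(W\cup U)$. Then $I\cap W\subseteq J$, so the minimality of $J$ gives
$I=J\cup T'$ with $T'\in\cT$. Thus $J'$ is the disjoint union of $J$ and
$T'\cap U$, and $T'\cap U\subseteq T$. If $|T'\cap U|\ge r$, then
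$|W\cup U|\le4s|J'|$ and $|J'|>|J|$, contrary to our choice.
\end{proof}

\subsection*{Two exchanges}

Call a maximal clique $C$ of $G$ \emph{large} if $|C\cap A|>4s$.

\begin{claim}\label{same}
If $T\in\cT$ and $x\in B$, then some $y\in T\cap N[x]$ lies in exactly the same
large cliques as $x$.
\end{claim}

\begin{proof}
By Claim~\ref{avoid} with $r=2$ and Claim~\ref{meet}, there are $T_1\in\cT$ and
$y\in T$ with $T_1\cap N[x]=\{y\}$. Suppose that a large clique $C$ contains
exactly one of $x,y$, and call the other one $z$. By \eqref{eq:out} there is a
vertex $v\in C\cap A$ outside $N[z]$. The set
\[
U=N[x]\cup(N[v]\setminus C)
\]
has at most $6s+2s=8s$ vertices. By Claim~\ref{avoid}, some $T_2\in\cT$ has
$T_2\cap U\subseteq T_1$ and $|T_2\cap U|\le1$. Since $T_2$ meets $N[x]$, this
forces $T_2\cap U=\{y\}$. So $T_2\setminus\{y\}$ is disjoint from $U\cup N[y]$.
The latter set contains $C$, because $x$ or $y$ lies in $C$, and therefore it
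contains $N[v]$.

If $z=y$, then $T_2$ misses $N[v]$. If $z=x$, then
$(T_2\setminus\{y\})\cup\{v\}$ belongs to $\cT$ and misses $N[x]$. Both
contradict Claim~\ref{meet}.
\end{proof}

Let $L$ be the union of the large cliques. Fix $T\in\cT$ and put
$S=T\setminus L$.

\begin{claim}\label{private}
For each $u\in S$, the set $P_u=\{x\in A\setminus L: N[x]\cap S=\{u\}\}$ has at
most $4s$ vertices.
\end{claim}

\begin{proof}
A clique of $G[A]$ with more than $4s$ vertices lies in $L$, so it suffices to
show that $P_u$ is a clique. Suppose that $x,x'\in P_u$ are distinct and
nonadjacent, and let $U=N[x]\cup N[x']$. By Claim~\ref{avoid} with $r=3$, some
$T'\in\cT$ has $T'\cap U\subseteq T$ and $|T'\cap U|\le2$. The set
\[
T''=(T'\setminus U)\cup\{x,x'\}
\]
is independent in $G[A]$, so $|T'\cap U|=2$ and $T''\in\cT$. Since
$U\cap S=\{u\}$, some $t\in T'\cap U$ lies in $T\setminus S\subseteq L$. But
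$T''\cap N[t]\subseteq\{x,x'\}$, and $x,x'\notin L$. This contradicts
Claim~\ref{same} for $T''$ and $t$.
\end{proof}

\subsection*{The count}

For each $t\in T\cap L$ choose a large clique $C_t$ containing $t$. Let $K$ be
the union of these cliques, and let $P=\bigcup_{u\in S}P_u$. We check that every
$x\in V\setminus K$ satisfies
\begin{equation}\label{eq:two}
m(x)+|N[x]\cap S|+\one_P(x)\ge2.
\end{equation}
We may assume that $x\in B$. Take $y\in T\cap N[x]$ from Claim~\ref{same}. If
$y$ were in $L$, then $x$ would lie in $C_y\subseteq K$. So $y\in S$, and hence
$x\notin L$. This proves \eqref{eq:two} unless $m(x)=0$ and
$N[x]\cap S=\{y\}$. In that case $x\in P_y$, and \eqref{eq:two} holds again.

Summing \eqref{eq:two}, and using $|W|\le4s|J|$ and Claim~\ref{private}, we get
\[
2\,|V\setminus K|\le 6s|J|+|W|+6s|S|+|P|\le10s\,(|J|+|S|).
\]
Finally, $\omega\le5s$ gives $|K|\le5s|T\cap L|$. Therefore
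\[
n\le5s\,(|J|+|S|+|T\cap L|)=5s\,|J\cup T|=5s\alpha,
\]
which proves the theorem.\qed

\end{document}
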